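\documentclass[10pt,a4paper]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm}

\title[Integral Hodge classes on the symplectic eightfold]{Integral Hodge classes on the symplectic eightfold \\ and the diagonal of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand \ka {\mathcal A}
\newcommand \ke {\mathcal E}
\newcommand \kf {\mathcal F}
\newcommand \kg {\mathcal G}
\newcommand \ko {\mathcal O}
\newcommand \IP {\mathbb P}
\newcommand \IQ {\mathbb Q}
\newcommand \IZ {\mathbb Z}
\newcommand \HH {\mathsf H}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \td {td}
\DeclareMathOperator \CH {CH}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \Ext {Ext}
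\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \Hilb {Hilb}
\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \SO {SO}
\DeclareMathOperator \rk {rk}

\begin{document}

\begin{abstract}
We show that a cubic fourfold $Y$ not containing a plane has an integral decomposition of the diagonal if and only if its symplectic eightfold $Z$ carries an algebraic 2-cycle that induces an odd multiple of the Beauville--Bogomolov form on the transcendental lattice. For very general $Y$ this is equivalent to the integral Hodge conjecture for $Z$ in all degrees, away from the prime 3. The same method proves the integral Hodge conjecture in all degrees for the Hilbert scheme of at most ten points on a very general K3 surface of any degree, and for the eightfold of a very general Pfaffian cubic.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth complex projective variety $Y$ has a \emph{decomposition of the diagonal} if $\Delta_Y - Y \times \{y\}$ is rationally equivalent, with integer coefficients, to a cycle supported on $D \times Y$ for some divisor $D$. Every stably rational variety has one. Voisin \cite{voisin} proved that a cubic threefold has one if and only if the minimal class $\theta^4/4!$ on its intermediate Jacobian is algebraic. Through this criterion Engel, de Gaay Fortman and Schreieder \cite{egfs} showed that a very general cubic threefold is not stably rational.

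A very general cubic fourfold is irrational, by Katzarkov, Kontsevich, Pantev and Yu \cite{kkpy}, but it is not known whether it is stably rational or has a decomposition of the diagonal. Voisin \cite{voisin} found a decomposition for special cubics whose discriminant is not divisible by 4, and Shen \cite{shen} gave a criterion in terms of symmetric cycles on the square of the variety of lines. Here we show that the role of the intermediate Jacobian is played by the symplectic eightfold $Z$, which Lehn, Lehn, Sorger and van Straten \cite{llsvs} built from twisted cubics and which Addington and Lehn \cite{al} identified as a deformation of the Hilbert scheme of four points on a K3 surface.

Let $q$ be the Beauville--Bogomolov form. We say that a class $a \in H_4(Z,\IZ)$ has \emph{multiplier} $m \in \IZ$ if
\[ \int_a \alpha\beta = m\, q(\alpha,\beta) \qquad \text{for all transcendental } \alpha,\beta \in H^2(Z,\IZ). \]
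The analogues of the minimal class are the Hodge classes of odd multiplier.

\begin{thmA}
Let $Y$ be a smooth cubic fourfold not containing a plane. Then $Z$ carries integral Hodge classes of odd multiplier, and $Y$ has a decomposition of the diagonal if and only if one of them is algebraic.
\end{thmA}

In general this one condition controls the Hodge classes of every degree. Call a cubic fourfold or a projective K3 surface \emph{Hodge-general} if every Hodge endomorphism of its rational transcendental cohomology is a scalar. This holds for a very general cubic, for a very general special cubic of any discriminant, and for a very general K3 surface of any degree.

\begin{thmB}
Suppose moreover that $Y$ is Hodge-general and $\rk H^{2,2}(Y,\IZ) \le 8$. Then the integral Hodge conjecture holds for $Z$ in all degrees with coefficients in $\IZ[1/6]$. It holds in all degrees with coefficients in $\IZ[1/3]$ if and only if $Y$ has a decomposition of the diagonal.
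\end{thmB}

So a single integral Hodge class on such an eightfold, no odd multiple of which is algebraic, would show that $Y$ is not stably rational. We do not decide whether there is one. The prime 3 appears only because $Z$ need not be a fine moduli space.

For moduli spaces on a K3 surface the condition at the prime 2 always holds, and the result is unconditional.

\begin{thmC}
Let $X$ be a Hodge-general projective K3 surface of Picard number $\rho$, and let $M$ be a fine, smooth, projective moduli space of stable objects on $X$, as in Section \ref{sec1}. Then every Hodge class in $H_{2k}(M,\IZ)$ with $k \le 21-2\rho$ is algebraic. In particular, if $X$ is very general of any degree, then $\Hilb^n(X)$ satisfies the integral Hodge conjecture in all degrees for $n \le 10$.
\end{thmC}

\begin{corollary*} \
\begin{enumerate}
\item[(a)] If $Y$ is a very general special cubic of discriminant $d \equiv 2 \pmod{12}$, for example a very general Pfaffian cubic, then $Z$ satisfies the integral Hodge conjecture in all degrees.
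\item[(b)] If the Kuznetsov components of two smooth cubic fourfolds are Fourier--Mukai equivalent and one cubic has a decomposition of the diagonal, then so does the other.
\end{enumerate}
\end{corollary*}

The closest earlier results on varieties of K3$^{[n]}$-type that we know are those of Mongardi and Ottem \cite{mo}, who proved the integral Hodge conjecture for curve classes, and of Novario \cite{novario}, who described the integral Hodge classes on Hilbert squares of general K3 surfaces.

In Section \ref{sec1} we attach characteristic numbers to a family of objects in a K3 category. A Hodge class on a moduli space is algebraic as soon as its characteristic numbers are those of some algebraic families, whose members need not be stable. This rests on Markman's formula for the diagonal \cite{markman_gen,markman_int}, which was applied to complexes by Marian and Zhao \cite{mz}.

In Section \ref{sec2} we realize all the necessary characteristic numbers, starting from families over surfaces. The main difficulty is to divide by factorials. We do this with symmetric products, an idea taken from the divided powers of Moonen and Polishchuk \cite{mp}. Similar denominators occur in the integral Nakajima operators of Qin and Wang \cite{qw}.

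In Section \ref{sec3} we show that suitable families over surfaces exist exactly when $Y$ has a decomposition of the diagonal, and deduce the theorems.

\section{Families of objects and their characteristic numbers} \label{sec1}

In this section and the next, either $Y$ is a smooth cubic fourfold and $\ka = \langle \ko_Y(-1),\ko_Y,\ko_Y(1) \rangle^\perp \subset D(Y)$ is its Kuznetsov component, or $Y$ is a projective K3 surface and $\ka = D(Y)$. We suppress Tate twists. A class is \emph{algebraic at $p$} if some multiple of it by an integer prime to $p$ is algebraic. A class that is algebraic at every prime is algebraic.

Let $\Lambda = K_{\rm top}(\ka)$ with the pairing $(\ ,\ ) = -\chi$. We recall the following from \cite[\S2]{at}; for K3 surfaces it is classical. The lattice $\Lambda$ is even and unimodular of rank 24, and carries a Hodge structure of K3 type. The Hodge classes form a non-degenerate sublattice $N$, and each of them is the class of an object of $\ka$. Put
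\[ T = N^\perp, \qquad \ell = \rk N \ge 2. \]
The Chern character identifies $T_\IQ$ with the transcendental cohomology of $Y$. The pairing becomes the intersection form for a K3 surface, and its negative for a cubic. For a cubic, $N$ contains a distinguished copy of the root lattice $A_2$.

By a \emph{moduli space} we mean the space $M$ of stable objects of primitive class $v \in N$, with $(v,v) = 2n-2 \ge 2$, for a $v$-generic Bridgeland stability condition in the distinguished component. By \cite{bm} and \cite[\S29]{blmnps} it is a smooth projective variety, deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface. It has a twisted universal object, which induces a Hodge isometry $\theta\colon v^\perp \to H^2(M,\IZ)$. Its cohomology is torsion-free and lies in even degrees \cite{markman_int}. Let $\delta$ be the positive generator of $(v,N) \subset \IZ$. We call $M$ \emph{fine} if $\delta = 1$; the universal object is then untwisted.

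Hilbert schemes of points on a K3 surface are fine moduli spaces. For a cubic, Li, Pertusi and Zhao \cite{lpz} showed that the variety of lines $F$ is the moduli space for a vector of square 2 in $A_2$, and that if $Y$ contains no plane then $Z$ is the moduli space for a vector of square 6 in $A_2$. Thus $F$ is fine, and for $Z$ the number $\delta$ divides 3.

\medskip

Let $B$ be a smooth connected projective variety. A \emph{family} over $B$ is an element $\kf$ of the Grothendieck group of those objects of $D(B \times Y)$ whose fibers lie in $\ka$. By the K\"unneth formula it has a class in $K^0_{\rm top}(B) \otimes \Lambda$. Pairing this with $\lambda \in \Lambda$ gives a class $\kf_\lambda \in K^0_{\rm top}(B)$, additive in $\lambda$. Its rank is $(w,\lambda)$, where $w \in N$ is the class of the fibers. Since $\kf$ is algebraic, each map $\lambda \mapsto \ch_i(\kf_\lambda)$ is a morphism of Hodge structures. By adding a constant family we can give $w$ any value in $N$ without changing the Chern classes of the $\kf_\lambda$.

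Let $R = \bigoplus R_k$ be the graded commutative ring generated by symbols $c_i(\lambda)$ of degree $i \ge 1$, subject to $c(\lambda+\mu) = c(\lambda)c(\mu)$, where $c = 1 + c_1 + c_2 + \dotsb$. It is the polynomial ring on the $c_i(\lambda)$ with $\lambda$ in a basis of $\Lambda$. Rationally it is the symmetric algebra on the elements $\ch_i(\lambda)$, $i \ge 1$, which are linear in $\lambda$. This gives $R_\IQ$ a Hodge structure and an action of $\SO(T_\IQ)$. A family $\kf$ over $B$ defines a homomorphism $R \to H^*(B,\IZ)$, written $f \mapsto f(\kf)$.

Put $\HH_k = \Hom(R_k,\IZ)$ and $\HH = \bigoplus \HH_k$. A class $\gamma \in H_{2k}(B,\IZ)$ gives an element
\[ [\gamma,\kf] \in \HH_k, \qquad f \longmapsto \int_\gamma f(\kf). \]
We call an element of $\HH$ \emph{algebraic} if it is an integer combination of elements $[B,\kf]$. Algebraic elements are Hodge classes. By resolution of singularities, $[\gamma,\kf]$ is algebraic whenever $\gamma$ is. The coproduct $c(\lambda) \mapsto c(\lambda) \otimes c(\lambda)$ makes $\HH$ a commutative ring, and the algebraic elements form a subring, because
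\[ [B,\kf] \cdot [B',\kf'] = [B \times B',\, p_B^*\kf + p_{B'}^*\kf']. \]
We say that $x \in \HH_2$ has \emph{multiplier} $m \in \IZ$ if $x(c_1(\mu)c_1(\nu)) = m(\mu,\nu)$ for all $\mu,\nu \in T$. The multipliers of algebraic elements form an ideal
\[ I(\ka) \subset \IZ. \]
Multipliers of classes in $H_4(M,\IZ)$ are defined as in the introduction.

\medskip

Fix a moduli space $M$ and a prime $p \nmid \delta$. Choose an object $G \in \ka$ whose class pairs with $v$ to a number prime to $p$. Applying $\RHom(G,-)$ to the twisted universal object gives a bounded complex of twisted vector bundles on $M$ whose rank is prime to $p$. So one of its terms has rank $r$ prime to $p$. Let $\pi\colon P \to M$ be the projectivization of such a twisted bundle. The twist becomes trivial on $P$, so there is an untwisted family $\ke$ over $P$ whose fiber at a point $z$ is the object $\pi(z)$. We normalize the sign of $\theta$ so that $c_1(\ke_\mu) = \pi^*\theta(\mu)$ for $\mu \in v^\perp$. The algebraic class $\eta = c_{r-1}(T_{P/M})$ satisfies $\pi_*\eta = r$. If $M$ is fine we may take $P = M$ and $r = 1$.

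For a family $\kg$ over $B$, write $\RHom(\ke,\kg) \in K_0(P \times B)$ for the class of the relative Hom complex.

\begin{lemma}[Markman] \label{lem:diagonal}
On $P \times P$ we have $c_{2n}(-\RHom(\ke,\ke)) = (\pi \times \pi)^*[\Delta_M]$.
\end{lemma}
\begin{proof}
Two non-isomorphic stable objects of $M$ have only an $\Ext^1$ between them, and its dimension is $2n-2$. So away from the irreducible subvariety $P \times_M P$, of codimension $2n$, the class $-\RHom(\ke,\ke)$ is that of a vector bundle of rank $2n-2$. Hence its Chern class $c_{2n}$ is $c\,[P \times_M P]$ for some integer $c$. On the diagonal of $P$ the class $-\RHom(\ke,\ke)$ restricts to $\pi^*T_M - 2\ko_P$, and $[P \times_M P]$ restricts to $\pi^*c_{2n}(T_M)$. The Euler number of $M$ is positive, so $c = 1$.
\end{proof}

Suppose that the fibers of $\kg$ have class $v$. In topological K-theory, $\RHom(\ke,\kg)$ is a fixed integer combination of classes $\ke_\lambda^\vee \boxtimes \kg_\mu$. The Chern classes of a tensor product are integral polynomials in those of the factors, depending only on the ranks. Hence there is a Hodge class
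\begin{equation} \label{eq:kappa}
\kappa \in H^*(P,\IZ) \otimes R \qquad \text{with} \qquad c_{2n}(-\RHom(\ke,\kg)) = \kappa(\kg)
\end{equation}
for all such $\kg$.

\begin{proposition} \label{prop:reduction}
Let $a \in H_{2k}(M,\IZ)$ be a Hodge class, and put $x(a) = [\eta \cdot \pi^*a,\, \ke] \in \HH_k$, using Poincar\'e duality. Then $x(a)$ is a Hodge class, and $a$ is algebraic at $p$ if and only if $x(a)$ is. If $k=2$ and $a$ has multiplier $m$, then $x(a)$ has multiplier $rm$.
\end{proposition}
\begin{proof}
Everything is immediate except that $a$ is algebraic at $p$ when $x(a)$ is. Define
\[ \Pi\colon \HH \to H^*(M,\IZ), \qquad \Pi(x) = \pi_*\bigl(\eta \cdot \langle \kappa, x \rangle\bigr). \]
Let $x = [B,\kg]$, where we may assume that the fibers of $\kg$ have class $v$. Then $\langle \kappa,x \rangle$ is the push-forward to $P$ of $c_{2n}(-\RHom(\ke,\kg))$, which is the class of an integral algebraic cycle. So $\Pi$ takes algebraic elements to algebraic classes. On the other hand, Lemma \ref{lem:diagonal} gives $\langle \kappa, x(a) \rangle = \pi^*\pi_*(\eta \cdot \pi^*a) = r\,\pi^*a$. Thus $\Pi(x(a)) = r^2 a$.
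\end{proof}

\section{Algebraic classes from surfaces} \label{sec2}

The aim of this section is the following result.

\begin{proposition} \label{prop:main}
Suppose that $Y$ is Hodge-general and that $I(\ka)$ contains an integer prime to $p$. Then every Hodge class in $\HH_k$ with $k \le 25 - 2\ell$ is algebraic at $p$. Consequently, if $p \nmid \delta$, the same is true of every Hodge class in $H_{2k}(M,\IZ)$.
\end{proposition}

We will argue by induction on the number of transcendental Chern classes that an element of $\HH$ can detect. Let $J \subset R$ be the ideal generated by the $c_i(\mu)$ with $\mu \in T$. We say that $x \in \HH$ has \emph{order at most $j$} if it vanishes on $J^{j+1}$. Every element of $\HH_k$ has order at most $k$. Let $\HH^N \subset \HH$ be the subring of elements of order 0.

\begin{lemma} \label{lem:order0}
Every element of $\HH^N$ is algebraic.
\end{lemma}
\begin{proof}
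Extend a basis of $T$ by vectors $\nu_1,\dotsc,\nu_\ell$ to a basis of $\Lambda$. Then $R/J$ is the polynomial ring on the $c_i(\nu_b)$. The vectors $w_b$ of the dual basis corresponding to the $\nu_b$ lie in $T^\perp = N$, so they are the classes of objects $G_b$. On a product of $\ell$ Grassmannians with tautological bundles $U_b$, the family $\kf = \sum U_b \boxtimes G_b$ has $\kf_{\nu_b} = U_b$, and $\kf_\mu = 0$ for $\mu \in T$. If the Grassmannians are large, $\kf$ identifies $R/J$ with their integral cohomology in any given range of degrees. All their homology classes are algebraic.
\end{proof}

Let $E = \bigoplus_{i \ge 1} T$, and write $\mu^{(i)}$ for the copy of $\mu$ in the $i$th summand. Modulo $J^2$, the element $(-1)^{i-1}c_i(\mu)$ is additive in $\mu \in T$, and rationally it agrees with $(i-1)!\,\ch_i(\mu)$. Sending $\mu^{(i)}$ to this element, and using the basis from the proof above, we get
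\[ J^j/J^{j+1} \cong \Sym^j E \otimes R/J. \]
So an element of order at most $j$ has a \emph{symbol}, which is a symmetric $j$-linear form on $E$ with values in $\HH^N$. The symbol vanishes exactly when the order is less than $j$. For $\mu \in T$, the coproduct of $c_i(\mu)$ is $c_i(\mu) \otimes 1 + 1 \otimes c_i(\mu)$ modulo $J \otimes J$. Hence orders add under multiplication, and symbols multiply by the shuffle product, that is, by summing over all ways of sharing the arguments between the two factors.

For $i \le i'$, let $q_{ii'}$ be the symmetric bilinear form on $E$ with $q_{ii'}(\mu^{(i)},\nu^{(i')}) = (\mu,\nu)$ that vanishes on all other pairs of summands. Consider a product
\begin{equation} \label{eq:monomial}
\prod_{i \le i'} \frac{q_{ii'}^{\,e_{ii'}}}{e_{ii'}!}.
\end{equation}
Its value on $\mu_1^{(i_1)},\dotsc,\mu_j^{(i_j)}$ is the sum of the products $\prod_{\{s,t\} \in \sigma} (\mu_s,\mu_t)$ over those perfect matchings $\sigma$ of $\{1,\dotsc,j\}$ that have exactly $e_{ii'}$ pairs with superscripts $\{i,i'\}$.

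\begin{lemma} \label{lem:invariants}
Let $j \le 25-2\ell$. Every $\SO(T_\IQ)$-invariant symmetric $j$-linear form on $E$, with values in $\IZ_{(p)}$ and supported on finitely many summands, is a $\IZ_{(p)}$-linear combination of the forms \eqref{eq:monomial}.
\end{lemma}
\begin{proof}
Fixing the superscripts $i_1,\dotsc,i_j$ gives an invariant multilinear form on $T$. Since $j < 24-\ell = \rk T$, the first fundamental theorem of invariant theory writes it as
\[ \sum_\sigma c_\sigma \prod_{\{s,t\} \in \sigma} (\mu_s,\mu_t), \qquad c_\sigma \in \IQ, \]
where $\sigma$ runs over the perfect matchings. In particular we may assume that $j$ is even, so that $j/2 \le 12-\ell$.

The discriminant group of $T$ is isomorphic to that of $N$, so it is generated by $\ell$ elements. Hence $T \otimes \IZ_p$ has a unimodular orthogonal summand of rank at least $24-2\ell$. This splits into at least $12-\ell$ mutually orthogonal unimodular blocks of rank 1 or 2, and each block contains two vectors that pair to 1. Given $\sigma$, substitute such vectors for the two members of each pair of $\sigma$, using a different block for each pair. All other matchings contribute zero, so the value is $c_\sigma$. Thus the $c_\sigma$ are uniquely determined and lie in $\IZ_{(p)}$. By uniqueness and symmetry, $c_\sigma$ depends only on the numbers $e_{ii'}$.
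\end{proof}

It remains to realize the forms \eqref{eq:monomial} as symbols of algebraic elements. Let $B$ be a surface and $\kg$ a family over $B$ with fibers of class 0. For $\mu \in T$ put $\varphi(\mu) = c_1(\kg_\mu)$. There is no non-zero morphism of Hodge structures $T \to \IQ$, so $\ch(\kg_\mu) = \varphi(\mu)$. Let $X$ be another smooth connected projective variety and let $u \in K_0(X)$. We call
\[ x = [V,\kf], \qquad V = B \times X, \qquad \kf = \kg \boxtimes u \]
a \emph{surface element}. For $\mu \in T$ we have
\begin{equation} \label{eq:ch}
\ch(\kf_\mu) = \varphi(\mu) \cdot \ch(u).
\end{equation}
A product of three classes $\varphi(\mu)$ vanishes on $B$, so $x$ has order at most 2.

\begin{lemma} \label{lem:quadratic}
If $I(\ka)$ contains an integer $m$ prime to $p$, then every $q_{ii'}$ is a $\IZ_{(p)}$-linear combination of symbols of surface elements.
\end{lemma}
\begin{proof}
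Let $\sum n_l [B_l,\kg_l]$ have multiplier $m$, where all fibers have class 0. Let $s(X,u)$ be the symbol of $\sum n_l [B_l \times X, \kg_l \boxtimes u]$. For any $\lambda \in \Lambda$, the class $\ch((\kg_l)_\lambda)$ has no term of degree 0, so its product with two classes $\varphi(\mu)$ vanishes. Hence $s(X,u)$ takes values in $\IZ \subset \HH^N$. By \eqref{eq:ch},
\[ s(X,u)\bigl(\mu^{(i)},\nu^{(i')}\bigr) = m\,(\mu,\nu) \int_X (i-1)!\,\ch_{i-1}(u) \cdot (i'-1)!\,\ch_{i'-1}(u). \]
For $i < i'$ and $X = \IP^{i-1} \times \IP^{i'-1}$ this gives
\[ s\bigl(X,\ko(1,0)+\ko(0,1)\bigr) - s\bigl(X,\ko(1,0)\bigr) - s\bigl(X,\ko(0,1)\bigr) = m\, q_{ii'}. \]
The remaining forms $q_{ii}$ are then obtained from
\[ s\bigl(\IP^{2i-2},\ko(1)\bigr) = m\, q_{ii} + m \sum_{0<a<i} q_{a,2i-a}. \qedhere \]
\end{proof}

\begin{lemma} \label{lem:divided}
Let $x$ be a surface element and $e \ge 1$. Then there is an algebraic element $x^{[e]}$ such that $x^e - e!\,x^{[e]}$ has order less than $2e$.
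\end{lemma}
\begin{proof}
Step 1. We construct $x^{[e]}$. Write $x = [V,\kf]$ as above. Let $S = \Sym^e V$, and let $U \subset S$ be the smooth open set parametrizing $e$ distinct points. Let $W_1 = V^e$, and let $W_2 \to S$ be a projective resolution that is an isomorphism over $U$. For $W = W_1$ or $W_2$, let $\Gamma_W \subset W \times V$ be the reduced preimage of the incidence variety $\{(\xi,y) : y \in \xi\} \subset S \times V$. It is finite over $W$, and \'etale over the preimage of $U$.

Define a coherent sheaf $\ko^W$ on $\Gamma_W$ as follows. For $W_1$ it is the sum of the structure sheaves of the graphs of the $e$ projections, and for $W_2$ it is the structure sheaf. Over $U$ it is the structure sheaf in both cases. Put
\[ \kf^W = p_{W*}\bigl(\ko^W \otimes p_V^*\kf\bigr), \]
a family over $W$. Then $[W_1,\kf^{W_1}] = x^e$, and we define $x^{[e]} = [W_2,\kf^{W_2}]$.

Step 2. We express the characteristic numbers of $\kf^W$ through those of $\kf$. Let $\tau$ be the Riemann--Roch transformation \cite[Thm.~18.3]{fulton} and put
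\[ z_W = \td(W)^{-1} \cap \tau(\ko^W) \in \CH_*(\Gamma_W)_\IQ. \]
Let $z_{W,d}$ be its component of dimension $\dim W - d$. Over $U$, the class $z_W$ is the fundamental class of $\Gamma_W$. By Riemann--Roch,
\[ \ch_i(\kf^W_\lambda) = \sum_{d \ge 0} p_{W*}\bigl(z_{W,d} \cdot p_V^*\ch_{i-d}(\kf_\lambda)\bigr). \]

Now let $f = \ch_{i_1}(\lambda_1) \dotsm \ch_{i_t}(\lambda_t)$, and consider
\[ \Theta = \{ (\xi,y_1,\dotsc,y_t) : \text{all } y_s \in \xi \} \subset S \times V^t. \]
For $\mathbf d = (d_1,\dotsc,d_t)$, take the refined pull-back of $z_{W,d_1} \times \dotsb \times z_{W,d_t}$ along the diagonal $W \to W^t$. This is a class on $\Gamma_W \times_W \dotsb \times_W \Gamma_W$. Let $\zeta_{W,\mathbf d} \in \CH_*(\Theta)_\IQ$ be its push-forward. Then
\begin{equation} \label{eq:integral}
\int_W f(\kf^W) = \sum_{\mathbf d} \int_{\zeta_{W,\mathbf d}} \ch_{i_1-d_1}(\kf_{\lambda_1}) \boxtimes \dotsb \boxtimes \ch_{i_t-d_t}(\kf_{\lambda_t}).
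\end{equation}

Step 3. We compare $W_1$ and $W_2$. Over $U$, the class $\zeta_{W,\mathbf d}$ vanishes unless $\mathbf d = 0$. In that case it is the fundamental class multiplied by the degree of $W \to S$, which is $e!$ for $W_1$ and 1 for $W_2$. By the localization sequence, $\zeta_{W_1,\mathbf d} - e!\,\zeta_{W_2,\mathbf d}$ is a combination of irreducible subvarieties of $\Theta$ lying over $S \setminus U$.

The ideal $J^{2e}_\IQ$ is spanned by monomials $f$ with $\lambda_1,\dotsc,\lambda_{2e} \in T$. At a point of $\Theta$ over $S \setminus U$, the coordinates $y_1,\dotsc,y_{2e}$ take at most $e-1$ values. So on each of our subvarieties three of them coincide identically. By \eqref{eq:ch}, the integrand of \eqref{eq:integral} then contains a product of three classes $\varphi(\mu)$ pulled back from a single copy of $B$, and it vanishes. Hence $x^e - e!\,x^{[e]}$ vanishes on $J^{2e}$.
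\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We work with coefficients in $\IZ_{(p)}$. Consider the bilinear symbols $s$ such that, for every $e$, the form $s^e/e!$ is the symbol of an algebraic element of order at most $2e$. By the binomial formula they form a $\IZ_{(p)}$-module. It contains the symbols of surface elements by Lemma \ref{lem:divided}, and hence all $q_{ii'}$ by Lemma \ref{lem:quadratic}. Together with Lemma \ref{lem:order0}, this shows that every $\HH^N$-linear combination of the forms \eqref{eq:monomial} with $j$ arguments is the symbol of an algebraic element of order at most $j$.

Since $Y$ is Hodge-general, the Hodge group of $T$ is $\SO(T_\IQ)$ by Zarhin's theorem \cite{zarhin}. So a Hodge class $x \in \HH_k$, of order at most $j \le k$, has an invariant symbol. Expand this symbol in a basis of $\HH^N$ and apply Lemma \ref{lem:invariants}. We find an algebraic element $y$, which we may take homogeneous of degree $k$, such that $x-y$ has order less than $j$. As $x - y$ is again a Hodge class, the first claim follows by induction on $j$. The second follows from Proposition \ref{prop:reduction}.
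\end{proof}

For $k=2$ we need no assumption on $Y$.

\begin{lemma} \label{lem:degree2}
A Hodge class $x \in \HH_2$ whose multiplier lies in $I(\ka)$ is algebraic.
\end{lemma}
\begin{proof}
After subtracting an algebraic element we may assume that the multiplier is 0, so that $x$ has order at most 1. Its symbol then consists of morphisms of Hodge structures $T \to \IZ$, which vanish. So $x \in \HH^N$, and Lemma \ref{lem:order0} applies.
\end{proof}

\section{The decomposition of the diagonal} \label{sec3}

We now compute $I(\ka)$. For a K3 surface this is immediate.

\begin{proof}[Proof of Theorem C]
Regard $\ko_\Delta$ as a family over $X$. For $\mu \in T$ we have $c_1((\ko_\Delta)_\mu) = \pm\mu$, so $[X,\ko_\Delta]$ has multiplier 1. Now apply Proposition \ref{prop:main} at every prime, with $\ell = \rho+2$ and $\delta = 1$. If $\rho = 1$ this covers all $k \le 19$, and hence all degrees when $\dim M \le 20$.
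\end{proof}

From now on $Y$ is a smooth cubic fourfold. A \emph{cohomological} decomposition of the diagonal is defined like a decomposition of the diagonal, with equality in $H^8(Y \times Y,\IZ)$ in place of rational equivalence. We use three results of Voisin.
\begin{enumerate}
\item[(V1)] Every integral Hodge class on $Y$ is algebraic \cite{voisin_aspects}.
\item[(V2)] If $Y$ has a cohomological decomposition of the diagonal, then it has a decomposition of the diagonal \cite[Thm.~1.1]{voisin}.
\item[(V3)] If $Y$ has a cohomological decomposition of the diagonal, then there are smooth projective surfaces $B_l$, cycles $\Gamma_l \in \CH^3(B_l \times Y)$ and integers $n_l$ such that $\int_Y \alpha\beta = \sum n_l \int_{B_l} \Gamma_l^*\alpha \cdot \Gamma_l^*\beta$ for all transcendental $\alpha,\beta \in H^4(Y,\IZ)$ \cite[Thm.~3.1]{voisin}.
\end{enumerate}

\begin{proposition} \label{prop:ideal}
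We have $I(\ka) = \IZ$ if $Y$ has a decomposition of the diagonal, and $I(\ka) = 2\IZ$ otherwise.
\end{proposition}
\begin{proof}
Step 1. The ideal contains 2. On $F$, let $g$ be the Pl\"ucker class and $c$ the class of the surface of lines in a hyperplane section. Then $g^2$ has multiplier 6, the class $c$ has multiplier 0, and $(g^2-c)/3$ is the class of the surface of lines meeting a general line \cite{bd}, \cite[Ch.~6]{huybrechts}. This surface has multiplier 2. Since $F$ is fine, restricting the universal family to it shows that $2 \in I(\ka)$.

Step 2. Suppose that $Y$ has a decomposition of the diagonal, and take $B_l$, $\Gamma_l$ and $n_l$ as in (V3). The structure sheaves of the components of $\Gamma_l$ give a class in $K_0(B_l \times Y)$ whose Chern character is $[\Gamma_l]$ plus terms of higher degree. Project it into $\ka$, relatively over $B_l$, to get a family $\kg_l$. The projection only adds classes of the form $G \boxtimes \ko_Y(i)$, so $c_1((\kg_l)_\mu) = -\Gamma_l^*\mu$ for $\mu \in T_\IQ \subset H^4(Y,\IQ)$. Hence $\sum n_l[B_l,\kg_l]$ has multiplier $-1$.

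Step 3. For the converse, we first turn a family $\kg$ over a surface $B$ into a cycle on $B \times Y$. Taking $c_3(\kg)$ would lose a factor of 2, so we pass through $F$ instead. Let $\ke$ be the universal family over $F$, give the fibers of $\kg$ the same class as those of $\ke$, and put
\[ C = c_4(-\RHom(\ke,\kg)) \in \CH^4(F \times B). \]
The class $\kappa$ of \eqref{eq:kappa} defines a morphism of Hodge structures $\psi\colon H^2(F,\IQ) \to R_1 \otimes \IQ = \Lambda_\IQ$, independent of $\kg$, such that $C$ sends $\alpha \in H^2(F,\IQ)$ to $c_1(\kg_{\psi(\alpha)}) \in H^2(B,\IQ)$. The same formula holds for families over any base, so Lemma \ref{lem:diagonal} gives $c_1(\ke_{\psi(\alpha)}) = \alpha$. Now $\psi$ maps transcendental classes into $T_\IQ$, and there $\mu \mapsto c_1(\ke_\mu)$ is the injective map $\theta$. So $\psi(\theta(\mu)) = \mu$, and $C$ sends $\theta(\mu)$ to $c_1(\kg_\mu)$, for all $\mu \in T_\IQ$.

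Compose $C$ with the universal line in $F \times Y$ to get an integral cycle $\Gamma \in \CH_3(B \times Y)$. The universal line identifies the transcendental parts of $H^4(Y)$ and $H^2(F)$, and takes the intersection form to $-q$ \cite{bd}. So there is an isomorphism $\alpha \mapsto \mu_\alpha$ from the transcendental part of $H^4(Y,\IQ)$ to $T_\IQ$, independent of $\kg$, with
\[ \Gamma^*\alpha = c_1(\kg_{\mu_\alpha}), \qquad (\mu_\alpha,\mu_\beta) = -\int_Y \alpha\beta. \]

Step 4. Suppose that $\sum n_l[B_l,\kg_l]$ has multiplier 1, and let $\Gamma_l$ be the cycles from Step 3. Regard them as correspondences from $B_l$ to $Y$, and put
\[ \Xi = \sum n_l\, \Gamma_l \circ \Gamma_l^t \in \CH^4(Y \times Y). \]
As the $\Gamma_l$ are 3-dimensional, $\Xi$ is supported on $D \times D$ for a divisor $D$. It is symmetric, and by Step 3 it acts as $-1$ on the transcendental part of $H^4(Y)$. So the middle K\"unneth component of $[\Delta_Y + \Xi]$ lies in $A_\IQ \otimes A_\IQ$, where $A = H^{2,2}(Y,\IZ)$. Since $A$ is primitive in $H^4(Y,\IZ)$, it lies in $A \otimes A$. The other cohomology groups of $Y$ consist of Hodge classes. By (V1), $[\Delta_Y + \Xi]$ is therefore the sum of $[Y \times \{y\}]$ and of products of algebraic classes whose first factor has positive codimension. This is a cohomological decomposition of the diagonal, and (V2) finishes the proof.
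\end{proof}

The last ingredient is the existence of Hodge classes of odd multiplier. It depends on the value of $b_4$, and this is the reason for working with $Z$ rather than $F$.

\begin{lemma} \label{lem:minimal}
If $Y$ contains no plane, then $H_4(Z,\IZ)$ contains a Hodge class of odd multiplier.
\end{lemma}
\begin{proof}
Take $p=2$ and form $\pi\colon P \to Z$ as in Section \ref{sec1}. Replacing the twisted bundle by three copies of itself, we may assume that $r$ is odd and at least 3. We claim that the map
\begin{equation} \label{eq:iso}
R_2 \otimes \IZ_{(2)} \to H^4(P,\IZ_{(2)}), \qquad f \mapsto f(\ke),
\end{equation}
is an isomorphism.

Let $a \in H^*(Z,\IZ)$, and apply the correspondence $\kappa(\ke)$ to the class $\eta \cdot \pi^*a$ on the first factor of $P \times P$. The result lies in the image of $R$, and by Lemma \ref{lem:diagonal} it equals $r\,\pi^*a$. Next choose $w \in \Lambda$ with $(v,w)$ odd. Then $c_1(\ke_w)$ has odd degree on the lines in the fibers of $\pi$. By the Leray--Hirsch theorem, $H^*(P,\IZ_{(2)})$ is free over $H^*(Z,\IZ_{(2)})$ on the first $r$ powers of this class, so \eqref{eq:iso} is surjective. Since $Z$ is a deformation of the Hilbert scheme of four points \cite{al}, we have $b_2(Z) = 23$ and $b_4(Z) = 300$. So the target has rank $300+23+1 = 324$. The source is free of rank $\binom{25}{2} + 24 = 324$, which proves the claim.

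Write $\lambda'$ for the orthogonal projection of $\lambda \in \Lambda$ to $A_2^\perp \otimes \IQ$. It lies in $\Lambda \otimes \IZ[1/3]$, because $A_2$ has discriminant 3. Define a Hodge class $x \in \HH_2 \otimes \IQ$ by
\[ x\bigl(c_1(\lambda)c_1(\mu)\bigr) = (\lambda',\mu'), \qquad x\bigl(\ch_2(\lambda)\bigr) = 0. \]
Then $x(c_2(\lambda)) = (\lambda',\lambda')/2$, which lies in $\IZ[1/3]$ because $\Lambda$ is even. So $x \in \HH_2 \otimes \IZ_{(2)}$. By \eqref{eq:iso}, $x = [\gamma,\ke]$ for a Hodge class $\gamma \in H_4(P,\IZ_{(2)})$. Since $T \subset A_2^\perp$, we have $\int_{\pi_*\gamma} \theta(\mu)\theta(\nu) = (\mu,\nu)$ for $\mu,\nu \in T$. An odd multiple of $\pi_*\gamma$ is integral, and is the class we want.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first claim is Lemma \ref{lem:minimal}. Let $a \in H_4(Z,\IZ)$ be a Hodge class of odd multiplier, and apply Proposition \ref{prop:reduction} with $p=2$. The multiplier of $x(a)$ is again odd. If $a$ is algebraic then so is $x(a)$, so $I(\ka) \ne 2\IZ$, and $Y$ has a decomposition of the diagonal by Proposition \ref{prop:ideal}. Conversely, if $Y$ has one then $I(\ka) = \IZ$, so $x(a)$ is algebraic by Lemma \ref{lem:degree2}. Hence an odd multiple of $a$ is algebraic.
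\end{proof}

\begin{proof}[Proof of Theorem B]
Here $\ell = \rk H^{2,2}(Y,\IZ) + 1 \le 9$, so Proposition \ref{prop:main} covers all $k \le 7$, and $k=8$ is trivial. Since $2 \in I(\ka)$ and $\delta$ divides 3, it applies at every prime $p \ge 5$. If $Y$ has a decomposition of the diagonal, it also applies at $p=2$. Conversely, if the integral Hodge conjecture holds with coefficients in $\IZ[1/3]$, then an odd multiple of the class of Lemma \ref{lem:minimal} is algebraic, and Theorem A gives a decomposition of the diagonal.
\end{proof}

\begin{proof}[Proof of the Corollary]
(a) Such a cubic is Hodge-general, contains no plane, and has $\ell = 3$. As $4 \nmid d$, it has a decomposition of the diagonal \cite[\S5]{voisin}, so $I(\ka) = \IZ$. The lattice $N$ has discriminant $\pm d$ \cite[\S2]{at}, which is prime to 3, so $A_2$ is not an orthogonal summand of $N$. The map $N \to A_2^\vee/A_2 \cong \IZ/3$ is therefore non-zero, and $N \to A_2^\vee$ is surjective. Since $v$ is primitive in $A_2$, we get $\delta = 1$. So Proposition \ref{prop:main} applies at every prime.

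(b) A Fourier--Mukai equivalence takes families to families and induces a compatible Hodge isometry of the lattices $\Lambda$. It therefore preserves $I(\ka)$, and Proposition \ref{prop:ideal} applies.
\end{proof}

\end{document}
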